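# Heavy Hitters at Every Level of Local Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bun, Nelson and Stemmer found the optimal error for locally private heavy hitters when $\varepsilon\le 1$. We determine the optimal error of non-interactive protocols, up to a universal constant, for every $\varepsilon$, every number of users $n$, every domain size $d$, and every failure probability $\beta\le 1/100$. For $\varepsilon>1$, large domains and constant $\beta$, its main term is
$$\sqrt n\left(\frac{\log d}{e^{\varepsilon}}\right)^{1/4}+\sqrt{\frac{n\log d}{e^\varepsilon}}.$$
Our protocols attain the optimal error without enumerating the domain. Two further results describe the role of interaction.

- Up to an additive $O(\log d)$, the lower bound holds for fully interactive protocols, in which each user may speak any number of times.
- This additive term cannot be reduced to $o(\log d/\log\log d)$.

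## 1 Introduction

Suppose that $n$ users hold items $x_1,\dots,x_n$ from a domain $X$ of size $d\ge2$, and let $f(x)$ be the number of users holding $x$. A *heavy-hitters* protocol with error $\Delta$ lets a server list all items with $f(x)\ge\Delta$ and estimate each listed frequency to within $\Delta$. It may fail with probability $\beta$. Under *local differential privacy* ($\varepsilon$-LDP), the distribution of a user's messages changes by a factor of at most $e^\varepsilon$ when her item changes. Throughout, errors are at least 1, $\beta\le1/100$, and
$$K=e^\varepsilon,\qquad \ell=\ln(1/\beta),\qquad L=\ln(d/\beta).$$

Following [3, 2], Bun, Nelson and Stemmer [4] gave a protocol for $\varepsilon\le1$ with error $O(\sqrt{nL}/\varepsilon)$ and server time $\tilde O(n)$. They also proved a matching lower bound for non-interactive protocols. Wu and Wirth [19] obtained the same error without error-correcting codes when $\beta$ is inverse polynomial in $n$. Larger values of $\varepsilon$ are common in deployments and in the shuffle model, and there the optimal error has remained unknown.

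To state it, let $\Psi(v,s)=s\ln(1+s/v)$, and let $\Phi(v,t)$ be the number $s$ with $\Psi(v,s)=t$. Up to constants, $\Phi(v,t)=\sqrt{vt}+t/\ln(e+t/v)$. This is the scale of the upper deviations of probability $e^{-t}$ for a Poisson variable of variance $v$. For $\varepsilon\le 1$ put $\Delta^*=\min\{n,\sqrt{nL}/\varepsilon\}$. For $\varepsilon>1$ put
$$\Delta^*=1+\min\left\{n,\ \ \Phi\Big(\frac{nd}{K},\ell\Big),\ \ \min_{1\le G\le K}\Big[\Phi\Big(\frac{nG}{K},\ell\Big)+\Phi\Big(\frac nG,L\Big)\Big]\right\}.\tag{1}$$

**Theorem 1.1.** *For all $n,d,\varepsilon$ and $\beta\le 1/100$, the smallest error of a non-interactive $\varepsilon$-LDP heavy-hitters protocol is $\Theta(\Delta^*)$. Protocols may use public randomness, and different users may use different randomizers.*

In particular, for $\varepsilon>1$ the optimal error is
$$\Theta\left(\min\left\{\sqrt{\frac{nd\ell}{K}},\ \ \sqrt n\Big(\frac{\ell L}{K}\Big)^{1/4}+\sqrt{\frac{nL}{K}}\right\}\right)$$
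whenever this quantity lies between $L$ and $n$. The second expression comes from $G=\min\{K,\sqrt{KL/\ell}\}$.

**Theorem 1.2.** *For $\varepsilon>1$, error $O(\Delta^*)$ is attained by a non-interactive protocol in which each user sends $O(\varepsilon)$ bits, with the following costs.*

1. *For all parameters, the running time is $\mathrm{poly}(n,\log d,1/\beta)$.*
2. *If $\varepsilon\le\frac23\ln(n/L)$, the server uses time $\tilde O(n+\sqrt nK^{7/4})$ and memory $\tilde O(\sqrt nK^{7/4})$, and each user uses time $\tilde O(1)$.*

Here $\tilde O$ hides factors polynomial in $\log n$ and $L$. The server time in item 2 is near-linear, as in [4], for $K\le n^{2/7}$. We do not know whether the dependence on $1/\beta$ in item 1 can be made polylogarithmic.

Table 1 lists the closest earlier results. Huang, Qiu, Yi and Cormode [12] gave a frequency oracle whose error decays as $e^{-\varepsilon/4}$, and a lower bound that decays as $e^{-\varepsilon/2}$. Ghazi, Golowich, Kumar, Pagh and Velingker [11] proved non-interactive lower bounds that are tight up to polylogarithmic factors when $\varepsilon$ is around $\ln n$.

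Canonne and Gentle [5] gave further bounds. Their arXiv version also states that projective geometry response has expected error $\tilde O(\sqrt{n/K}+1)$, which is incompatible with Theorem 1.1. The difficulty appears when all users hold the same item. Each report then misses that item with constant probability, so its estimate fluctuates by $\Omega(\sqrt n)$.

| | Upper bound | Lower bound |
|---|---|---|
| [4], $\varepsilon\le1$ | $\sqrt{nL}/\varepsilon$ | $\sqrt{nL}/\varepsilon$ |
| [11], $K=\Theta(n)$ | $\tilde O(\min\{n^{1/4},\sqrt d\})$ | $\tilde\Omega(\min\{n^{1/4},\sqrt d\})$ |
| [12], $\varepsilon>1$ | $\sqrt{nL}/K^{1/4}+L$ (frequency oracle) | $\sqrt{n/K}$ |
| [5], $\varepsilon>1$ | see above | $\sqrt{n\log d/K}+(\log d)/\varepsilon$ |
| This work, all $\varepsilon$ | $\Delta^*$ | $\Delta^*$ |

Table 1: Bounds on the worst-case error, with constant factors and side conditions omitted.

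### 1.1 The Lower Bound and the Role of Interaction

**Theorem 1.3.** *Every fully interactive $\varepsilon$-LDP heavy-hitters protocol with error $\Delta$ satisfies $\Delta+\ln d=\Omega(\Delta^*)$. For $\varepsilon\le1$ it satisfies $\Delta=\Omega(\Delta^*)$. On the other hand, there are parameters with $d\to\infty$ and $\Delta^*=\Omega(\ln d/\ln\ln d)$ for which an interactive protocol has error 2.*

The lower bounds rest on two structural facts.

**Accuracy limits leakage.** Suppose that a user's messages make some item $\rho$ times more likely than before. By privacy, every item then keeps at least a $\rho/K$ fraction of its prior probability. Informative messages therefore add variance to the counts of popular items, and an accurate protocol has a budget for $\sum_i\rho_i$ (Section 4). The idea of using accuracy to bound information is due to [11]. Our implementation uses posterior anti-concentration, as in [7, 4].

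**Leakage limits information.** A protocol that stays within this budget cannot locate many hidden items, however it interacts (Section 5). Acharya, Kairouz, Liu and Sun [1] proved a related bound for non-interactive protocols with short messages. For other lower bounds under full interaction, see [9, 14].

## 2 Preliminaries

We write $A\lesssim B$ for $A=O(B)$ with a universal constant.

**Definition 2.1.** *A heavy-hitters protocol with error $\Delta$ outputs $O(n/\Delta)$ items with estimates $\hat f(x)$. On every database, with probability at least $1-\beta$, all estimates are within $\Delta$ of the truth and every item with $f(x)\ge\Delta$ is listed.*

Setting $\hat f=0$ off the list gives $\|\hat f-f\|_\infty\le\Delta$, which is all that our lower bounds use. Conversely, given such a vector, listing the items with $\hat f(x)\ge2\Delta$ solves the problem with error $3\Delta$.

### 2.1 Local Protocols

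A protocol is a finite tree. At a node $t$, the server or one user broadcasts a random message $y$, which leads to the child $ty$. The output is a function of the leaf $T$. We delete nodes that no database reaches. The probability of reaching $t$ factors as $p_0(t)\prod_ip_i(x_i,t)$, where $p_0$ accounts for the server. Only the speaker's factor changes at a node, and if user $i$ speaks then $\sum_yp_i(z,ty)=p_i(z,t)$.

The protocol is *$\varepsilon$-LDP* if $T$ is an $\varepsilon$-differentially private function of the database. Equivalently, $p_i(z,t)\le Kp_i(z',t)$ for all $i,z,z',t$. It is *non-interactive* if the server first publishes its coins and each user then sends one message that does not depend on the other messages.

Suppose the inputs are i.i.d. from $\mu$. Write $p_i(\mu,t)=\sum_z\mu(z)p_i(z,t)$, so that $t$ has probability $P_\mu(t)=p_0(t)\prod_ip_i(\mu,t)$. The factorization has two standard consequences.

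- **(F1)** Given $t$, the inputs are independent, with laws $\pi_i(z)=\mu(z)p_i(z,t)/p_i(\mu,t)$.
- **(F2)** For $I\subseteq[n]$ and distributions $\nu_i$, the likelihood ratio $\prod_{i\in I}p_i(\nu_i,t)/p_i(\mu,t)$ is a martingale under $P_\mu$.

### 2.2 Concentration

The function $\Phi$ increases in both arguments, and $\Phi(Av,At)=A\Phi(v,t)$. Constant factors in its arguments therefore change it by constant factors. Also $A\Psi(v,s)\le\Psi(v,As)\le A^2\Psi(v,s)$ for $A\ge1$, so $\Phi(v,t)\lesssim s$ is equivalent to $t\lesssim\Psi(v,s)$. We have
$$\frac{s^2}{v+s}\le\Psi(v,s)\le\frac{s^2}v,\qquad \sqrt{vt}\le\Phi(v,t)\le\sqrt{vt}+t,\tag2$$
$$\Phi(v/d,L)\le2+2\Phi(v,\ell).\tag3$$
To see (3), let $s=\max\{1,\Phi(v,\ell)\}$, so that $s^2/v\ge\ell\ge1$. Then $\Psi(v/d,s)$ is at least $\ell$ and at least $\ln(1+ds^2/v)\ge\ln d$. Hence $\Psi(v/d,2s)\ge L$.

**Theorem 2.2** (Bennett's inequality, maximal form). *If $\xi_1,\dots,\xi_n\in[-1,1]$ are independent and centered, with total variance at most $v$, then $\Pr[\max_j|\xi_1+\dots+\xi_j|\ge s]\le2e^{-\Psi(v,s)/2}$.*

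## 3 Protocols with Optimal Error for Large $\varepsilon$

For $K\le64$ we have $\Delta^*=\Theta(\min\{n,\sqrt{nL}/\varepsilon\})$, and the protocol of [4, Theorem 3.13] suffices. It has server time $\tilde O(n)$, memory $\tilde O(\sqrt n)$ and user time $\tilde O(1)$. We therefore assume $K\ge64$, and round $K$ down to a power of two. We may also assume $K\le nd/\beta$, since at that value $\Delta^*\le2$. The empty list attains the first term of (1).

### 3.1 Existing Techniques

In *randomized response* over an alphabet of size $G\le K$, a user *lies* with probability $a=G/K$ by sending a uniform symbol. Otherwise she sends her true symbol. The likelihood ratio is at most $1+K-G\le K$, so this is $\varepsilon$-LDP. In every protocol below, each user applies it once to a public function of her item, so privacy is immediate.

**Lemma 3.1.** *Remove each user independently with probability $a$. With probability at least $1-\beta/8$, every item $x$ retains $(1-a)f(x)\pm O(\Phi(an,\ell))$ users.*

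*Proof.* Sort the users by item. Each deviation is a difference of two partial sums, so Theorem 2.2 applies. $\square$

This bound involves $\ell$ rather than $L$, which is the source of the factor $(\ell L)^{1/4}$.

Suppose $d\le K/4$, and apply randomized response to $X$ itself. If $x$ is reported $N(x)$ times, let $\hat f(x)=(N(x)-n/K)/(1-a)$. The number of lies equal to $x$ is $\mathrm{Bin}(n,1/K)$. By Lemma 3.1, Theorem 2.2 and (3), the error is $O(1+\Phi(nd/K,\ell))$. Only reported items need to be examined, so the costs satisfy Theorem 1.2. If $d>K/4$, then by (3) the third term of (1), at $G=K$, is $O(1+\Phi(nd/K,\ell))$. It thus remains to attain the third term.

In *local hashing* [18], user $i$ has an independent public hash function $\phi_i:X\to[G]$, with $G\ge2$, under which distinct items collide with probability exactly $1/G$. She sends $y_i=\phi_i(x_i)$, but lies with probability $a\le1/2$. We say that she *supports* $x$ if $y_i=\phi_i(x)$. Let $N(x)$ be the number of supporters of $x$.

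**Lemma 3.2.** *With probability at least $1-\beta/4$, the estimates $\hat f(x)=\frac{N(x)-n/G}{(1-a)(1-1/G)}$ all have error $O(\Phi(an,\ell)+\Phi(n/G,L))$.*

*Proof.* Condition on the set of liars, and let $f^\circ(x)$ count the truthful holders of $x$. Then $N(x)=f^\circ(x)+\mathrm{Bin}(n-f^\circ(x),1/G)$. Apply Lemma 3.1 to the first term, and Theorem 2.2 with a union bound over $X$ to the second. $\square$

Changing the optimal $G$ by a constant factor, we may take it to be a power of two in $[2,K/8]$. With $a=G/K$, Lemma 3.2 completes the upper bound of Theorem 1.1.

The remaining issue is the search over $X$. We cannot set aside half of the users for this search, because by sampling alone that would add error $\sqrt n$ to the count of a popular item.

### 3.2 Additional Tools

**Theorem 3.3** ([15]; see [4, Theorem 3.6]). *There are constants $C>1$ and $\alpha\in(0,1)$ with the following property. Given $M\le\log|X|$ and functions $h_1,\dots,h_M:X\to[Y]$, one can construct $E:X\to[Z]^M$ with $Z\le(|X|^{1/M}Y)^C$, together with a decoder. The decoder receives lists $\mathcal L_1,\dots,\mathcal L_M\subseteq[Y]\times[Z]$, each having distinct first coordinates. It returns at most $CY$ items, including every $x$ such that $(h_t(x),E(x)_t)\in\mathcal L_t$ for at least $(1-\alpha)M$ values of $t$. Construction, encoding and decoding take polynomial time.*

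**Lemma 3.4** (cf. [16]). *A sum of $k$-wise independent $[0,1]$-valued variables with mean at most $\mu$ exceeds $k+3\mu$ with probability at most $3^{-k}$.*

*Proof.* Consider the sum of the products over ordered $k$-tuples of distinct variables. Its mean is at most $\mu^k$, and on this event it is at least $(3\mu)^k$. $\square$

For local hashing we embed the domain in a binary field $\mathbb F_Q$ with $Q\ge G$. We let $\phi_i(u)$ be the first $\log_2G$ bits of $s_iu$, where $s_i\in\mathbb F_Q$ is uniform.

**Lemma 3.5.** *All $Q$ counts $N(u)$ can be computed in time $\tilde O(n+QG)$ and memory $\tilde O(QG)$.*

*Proof.* Tabulate the pairs $(s_i,y_i)$, and let $\widehat C$ be the Walsh–Hadamard transform of the table. For each bit vector $\xi$, the bit $\langle\xi,\phi_i(u)\rangle$ is linear in $s_i$. It therefore equals $\langle\eta(\xi,u),s_i\rangle$ for an easily computed vector $\eta(\xi,u)$. Then $N(u)=\frac1G\sum_\xi\widehat C(\eta(\xi,u),\xi)$. $\square$

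### 3.3 The Fast Protocol

Assume $K^{3/2}\le n/L$. Choose a power of two $G\in[2,K/4]$ within a constant factor of $\min\{K,\sqrt{KL/\ell}\}$. Put $a=G/K$ and $\Delta=A\sqrt{nL/G}$ for a large constant $A$. By (2), $\Delta$ is at most a constant times the third term of (1). Since $\sqrt K\lesssim G\lesssim\sqrt{KL/\ell}$,
$$a\Delta\gtrsim AL,\qquad aK\Delta^2/n=A^2L,\qquad\sqrt{an\ell}\lesssim\Delta.\tag4$$

We assign the search, which follows the architecture of [4], to an $a$ fraction of the users. These users have a larger alphabet to make up for their small number. Losing them from the final count costs no more than the lies do.

**Algorithm** `ScoutAndCount`

**Notation:** Pad $X$ to $\{0,1\}^r$ with $r=\lceil L/\ln2\rceil$. Let $k=\lceil4L\rceil$, $M=\lceil r/\log_2r\rceil$ and $R=\lceil8k/a\rceil$. Let $Y=r^{C_Y}$ for a large constant $C_Y$, $B=\lceil n/\Delta\rceil$ and $Q=\max\{G,8CYB/a\}$, each rounded up to a power of two.

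**Public randomness:** Pairwise independent functions $h_1,\dots,h_M:X\to[Y]$, and $(k+1)$-wise independent functions $g:X\to[B]$ and $g_1,\dots,g_R:X\to[Q]$. Each user independently becomes a *scout* with probability $a$, and receives a uniform $t_i\in[M]$. Otherwise she is a *counter*, and receives a uniform $t_i\in[R]$.

1. A scout runs local hashing with range $K/2$ on the cell $(g(x_i),h_{t_i}(x_i),E(x_i)_{t_i})$, lying with probability $1/2$. A counter runs it with range $G$ on $g_{t_i}(x_i)$, lying with probability $a$.
2. For each $(t,b,y)$, find a value $z$ for which $(b,y,z)$ has the most supporters among the scouts with $t_i=t$. Put $(y,z)$ in $\mathcal L_t^b$.
3. Decode $\mathcal L^b_1,\dots,\mathcal L^b_M$ for each $b$. Let $H$ be the set of all decoded items, so $|H|\le CYB$.
4. For $x\in H$, let $J_x$ be the set of $t\in[R]$ such that $g_t(x)\notin g_t(H\setminus\{x\})$. Set
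$$\hat f(x)=\frac{R}{|J_x|(1-a)^2(1-1/G)}\sum_{\text{counters } i:\ t_i\in J_x}\Big(\mathbf 1[y_i=\phi_i(g_{t_i}(x))]-\frac1G\Big).$$
Set $\hat f=0$ outside $H$.

*Proof of Theorem 1.2, item 2.* We establish two events and then bound the error. A union bound over the padded domain costs a factor of at most $2e^L$.

> **Event $E_1$:** The set $H$ contains every $x$ with $f(x)\ge\Delta$.

Fix such an $x$, and give each other item $x'$ the weight $\min\{f(x')/\Delta,1\}$. By Lemma 3.4, the other items in the bucket $g(x)$ have total weight at most $k+3$, except with probability $e^{-4L}$.

Call $t\in[M]$ *dirty* if the other items that share both $g(x)$ and $h_t(x)$ have total frequency at least $\Delta/2$. Their weight is then at least $1/2$. Given $g$, positions are dirty independently, each with probability at most $2(k+3)/Y\le Y^{-1/2}$. So at most $\alpha M/2$ positions are dirty, except with probability $2^MY^{-\alpha M/4}\le e^{-4L}$.

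Fix such hash functions, and suppose $x\notin H$. Then there is a set $J$ of at least $\alpha M/2$ clean positions, and for each $t\in J$ a rival $z_t\neq E(x)_t$, such that $(g(x),h_t(x),z_t)$ has at least as many supporters as the true cell of $x$.

Fix $J$ and the rivals. Let $S$ be the total support of the true cells minus that of the rival cells, and put $\omega=a|J|/M$. Then $S$ is a sum over users of independent terms in $\{-1,0,1\}$, with
$$\mathbb ES\ge\frac\omega2\Big(1-\frac2K\Big)\Big(f(x)-\frac\Delta2\Big)\ge\frac{\omega f(x)}8,\qquad \mathrm{Var}\,S\le\omega\Big(2f(x)+\frac{4n}K\Big).$$
By Theorem 2.2 and (4), $\Pr[S\le0]\le2\exp(-\Omega(\min\{a\Delta,aK\Delta^2/n\}))=e^{-\Omega(AL)}$. There are at most $(Z+1)^M=e^{O(L)}$ choices of $J$ and the rivals. For large $A$ we get $\Pr[E_1]\ge1-\beta/8$.

Now condition on the set of scouts and on $H$, and assume $E_1$. Let $f'(x)$ be the number of counters holding $x$. By Lemma 3.1 and (4), we may assume $f'(x)=(1-a)f(x)\pm O(\Delta)$ for all $x$.

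> **Event $E_2$:** Every $x\in H$ has $|J_x|\ge(1-a/2)R$ and $\sum_t\sum_{x'\notin H}f(x')\mathbf 1[g_t(x')=g_t(x)]\le4R\Delta$.

Each $t$ is missing from $J_x$ independently, with probability at most $a/8$. The terms of the double sum are at most $\Delta$ by $E_1$, and its mean is at most $Rn/Q\le R\Delta$. Two applications of Lemma 3.4 show that $E_2$ fails with probability at most $\beta/8$.

Fix $g_1,\dots,g_R$ satisfying $E_2$. The sum in step 4 has mean
$$(1-a)(1-1/G)\big(f'(x)|J_x|/R+O(\Delta)\big).$$
A counter holding $x$ contributes exactly $1-1/G$, except with probability $3a/2$. Any other counter has second moment at most $1/G$ plus her probability of colliding with $x$ under $g_{t_i}$. The variance is therefore at most $2af(x)+4\Delta+n/G$.

Apply Theorem 2.2 with failure probability $\frac\beta{16}(f(x)/n+2^{-r})$. These probabilities sum to $\beta/8$. Since $f\ln(32n/(f\beta))\lesssim n\ell$ for $0<f\le n$, every deviation is
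$$O\big(\sqrt{an\ell}+\sqrt{\Delta L}+\sqrt{nL/G}+L\big)=O(\Delta).$$
Hence $\|\hat f-f\|_\infty=O(\Delta)$ with probability at least $1-\beta$.

For the costs, note that $B=O(\sqrt{nG})$ and $Y,Z=\mathrm{poly}(L)$. The tables of Lemma 3.5 have total size $\tilde O(\sqrt nK^{3/2})$ for the scouts. For the counters their size is $RQG=\tilde O(\sqrt nK^2/\sqrt G)=\tilde O(\sqrt nK^{7/4})$. This also covers the decoding and the computation of the sets $J_x$. $\square$

### 3.4 A Protocol for All Parameters

For larger $K$ there may be too few scouts. We instead attach a short payload to every report, adapting the hash-and-encode approach of [3, 2].

*Proof of Theorem 1.2, item 1.* If $d\le n$, use Lemma 3.2 and enumerate $X$. Otherwise take a near-optimal power of two $G\in[2,K/8]$, and let $\Delta_0=1+\Phi(nG/K,\ell)+\Phi(n/G,L)$. We may assume $\Delta_0\le n$. Put $w=\Delta_0G/n\le G$, so that $\Delta_0\ln(1+w)\ge L$.

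- If $w\le16$, let $b=1$ and $G_1=G$. Then $\Delta_0\ge L/3$.
- If $w>16$, let $b=\lfloor\frac12\log_2w\rfloor\ge2$ and $G_1=G/2^b$. Then $\Delta_0G_1/n\ge\sqrt w$, so $n/G_1\le\Delta_0$.

In both cases $G_1\ge2$, $\Phi(n/G_1,L)\lesssim\Delta_0$ and $L\lesssim b\Delta_0$.

A public pairwise independent function gives each item one of $O(n^2/\beta)$ *fingerprints*. With probability $1-\beta/4$ it is injective on the items present. A user with fingerprint $u_i$ applies randomized response to the pair consisting of $\phi_i(u_i)\in[G_1]$ and a $b$-bit payload. She lies with probability at most $2G/K$.

By Lemma 3.2, the server can estimate the frequencies of all fingerprints to within $O(\Delta_0)$. It remains to recover $x$ from its fingerprint $u$ whenever $f(x)\ge\Delta:=A\Delta_0$, for a large constant $A$.

Call the truthful holders of $x$ *genuine*, and the other supporters of $u$ *spurious*. On the event in the proof of Lemma 3.2, there are at least $\Delta/2$ genuine supporters and at most $n/G_1+O(\Delta_0)$ spurious ones. Condition on these sets, which are independent of the randomness in the payloads.

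**Case 1: $\Delta_0\ge\frac13\ln(n/\beta)$.** This includes the case $b=1$. Take a binary code for $X$ that corrects a constant fraction $\kappa$ of errors in polynomial time [17], with codewords consisting of $N=O(1+L/b)$ blocks of $b$ bits. The payload of user $i$ is a publicly chosen random block of her codeword, XORed with $\psi_i(u_i)$. Here the $\psi_i$ are independent public functions, each pairwise independent.

The server unmasks the payloads of the supporters of $u$ using $\psi_i(u)$, takes a plurality vote in each block, and decodes. Genuine votes are correct, and spurious votes are independent and uniform. If decoding fails, then in some set $J$ of at least $\kappa N$ blocks the correct votes do not outnumber the wrong ones.

A fixed $J$ receives at least $\kappa\Delta/4$ genuine votes, except with probability $e^{-\Omega(A\Delta_0)}$. If $b\ge2$, this exceeds the number of spurious votes. If $b=1$, the spurious votes are $O(\Delta_0^2/L)$ fair signs. By Hoeffding's inequality, they cancel the genuine votes with probability $e^{-\Omega(A^2L)}$. Since $N+\ln(n/\beta)\lesssim\min\{\Delta_0,L\}$, a union bound over $J$ and $x$ completes this case.

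**Case 2: $\Delta_0<\frac13\ln(n/\beta)$.** Now $b\ge2$. View items as vectors in $\mathbb F_2^r$ with $r=\lceil\log_2d\rceil$. The payload is $H_ix_i$ for a public uniform $b\times r$ matrix $H_i$.

The server takes the first $s=\lceil\Delta/2\rceil$ supporters of $u$, of which at most $s/8$ are spurious. For every subset of at least $7s/8$ of them it solves the corresponding linear system, and it outputs any solution found. There are at most $2^s=\mathrm{poly}(n/\beta)$ subsets, and $x$ solves one of the systems. Any other solution $x'$ satisfies $H_i(x-x')=0$ for at least $3s/4$ of these users. Such an $x'$ exists with probability at most $2^{r+s-3bs/4}\le2^{r-bs/4}=e^{-\Omega(AL)}$. A union bound over $x$ finishes the proof. $\square$

## 4 Accuracy Limits Leakage

Fix a possibly interactive protocol with error $\Delta$. For the lower bounds we may assume that $\Delta$ is an integer and that $n/\Delta$ exceeds any given constant.

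Name two of the items $0$ and $1$, and call a distribution $\mu$ *anchored* if $\mu(0),\mu(1)\ge1/4$. Let $M_i(t)=\max_zp_i(z,t)$. For $\varepsilon>1$, the only consequence of privacy that we use is
$$M_i(t)\le K\min\{p_i(0,t),p_i(1,t)\}.\tag5$$

Let the inputs be i.i.d. from an anchored $\mu$. Define the *leakage* of user $i$, and the total leakage, by
$$\rho_i(t)=\frac{M_i(t)}{p_i(\mu,t)}\in[1,2K],\qquad U(t)=\sum_i\rho_i(t).$$
For a single message, $\ln\mathbb E\rho_i$ is the maximal leakage of [13]. By (F1) and (5),
$$\pi_i(0),\ \pi_i(1)\ \ge\ \rho_i/(4K).\tag6$$

Call a leaf *reliable* if, given that leaf, $\|\hat f-f\|_\infty>\Delta$ has probability less than $50\beta$. By Markov's inequality, $T$ is reliable with probability at least $49/50$. The next two statements show that a reliable leaf must have small posterior variances.

**Theorem 4.1** ([10]; see [4, Theorem 7.5]). *There are constants $c_1,c_2>0$ such that the following holds. If $S$ is a sum of independent $[0,1]$-valued variables with standard deviation $\sigma\ge200$, then $\Pr[S\ge\mathbb ES+s]\ge c_1e^{-c_2s^2/\sigma^2}$ for $0\le s\le\sigma^2/100$.*

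**Lemma 4.2.** *There is a constant $C_0\ge2$ with the following property. Let the inputs be independent, and let $Z\ne\emptyset$ be a set of items, each with $\mathrm{Var}f(z)\ge C_0(\Delta+\Delta^2/\ln(|Z|/\beta))$. Then every fixed vector $\hat f$ has $\Pr[\|\hat f-f\|_\infty>\Delta]\ge50\beta$.*

*Proof.* Let $J=|Z|/\beta$. Suppose $\hat f(z)\le\mathbb Ef(z)$ for at least half of $Z$; the opposite case is symmetric. For large $C_0$, Theorem 4.1 with $s=2\Delta$ gives $\Pr[f(z)>\hat f(z)+\Delta]\ge c_1J^{-1/2}$ for each such $z$.

Bin counts of independent balls are negatively associated [8]. So the probability that none of these events occurs is at most the product of the individual probabilities, which is at most $\exp(-c_1\beta\sqrt J/2)$. If $J\ge(200/c_1)^2$, the failure probability is thus at least $1-e^{-100\beta}\ge50\beta$.

Otherwise $\ln J$ is bounded, and $\mathrm{Var}f(z)/\Delta^2\ge C_0/\ln J$ is as large as we like. The Berry–Esseen theorem for a single $z$ then gives failure probability at least $1/2\ge50\beta$. $\square$

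Define the *budget* $B$ by
$$V=\Delta+\Delta^2/\ell,\qquad B=K\min\{2n,\ 8C_0V\}.$$

**Lemma 4.3.** *Let $t$ be a reliable leaf.*

1. *We have $U(t)\le B$. In particular $B\ge n$.*
2. *If at least $n/16$ users have $\rho_i(t)\ge r$, then $\Phi(nr/K,\ell)\lesssim\Delta$.*

*Proof.* By (6), the posterior variance of $f(0)$ is at least $U(t)/(8K)$. Lemma 4.2 with $Z=\{0\}$ gives item 1.

For item 2, put $v=nr/K$. Item 1 gives $v\lesssim V$. If $\Delta\ge\ell$, then $v\lesssim\Delta^2/\ell$, and (2) finishes the proof. So let $\Delta<\ell$, in which case $v\lesssim\Delta$.

By (6), the posterior of each of the given users is a mixture that, with probability $r/(2K)$, tosses a fair coin between $0$ and $1$. Split these users into $2\Delta+1$ groups of size at least $n/(100\Delta)$. Each group contains a coin with probability at least $\frac12\min\{1,v/(200\Delta)\}$.

If all groups do, condition on everything except the outcome of one coin per group. Then $f(0)$ takes each of two values at distance $2\Delta+1$ with probability $2^{-2\Delta-1}$, and $\hat f(0)$ fails on one of them. Therefore
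$$50\beta>\Big(\tfrac14\min\{1,v/(200\Delta)\}\Big)^{2\Delta+1}\ge e^{-O(\Psi(v,\Delta))},$$
where the last step uses $v\lesssim\Delta$. Since $\ln(1/(50\beta))\ge\ell/7$, we obtain $\ell\lesssim\Psi(v,\Delta)$. $\square$

In an interactive protocol, leakage can rise and later fall, so we need to control it along the whole path. If user $i$ speaks at $t$, the expected increase of $U$ is
$$\gamma(t)=\frac{\sum_yM_i(ty)-M_i(t)}{p_i(\mu,t)}\ge0.$$
Put $\gamma(t)=0$ when the server speaks. Call a leaf *cheap* if $U\le2B$ everywhere on its path and $\sum_t\gamma(t)\le50B$ along that path.

**Lemma 4.4.** *The leaf $T$ is cheap with probability at least $0.9$.*

*Proof.* Let $\tau$ be the first node with $U>2B$, or the leaf if there is none. Suppose $U(\tau)>2B$. Condition on $\tau$, and let $z_i$ attain $M_i(\tau)$. By (F2), the variables $p_i(z_i,T)/p_i(\mu,T)\in[0,2K]$ have means $\rho_i(\tau)$ and are pairwise uncorrelated. Their sum is at most $U(T)$, has mean $U(\tau)$, and has variance at most $2KU(\tau)$.

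Since $B\ge16K$, Chebyshev's inequality gives $U(T)>B$ with conditional probability at least $3/4$. Such a leaf is unreliable, so $\Pr[U(\tau)>2B]\le\frac43\cdot\frac1{50}<0.03$.

One step raises $U$ by at most $2K$, so $U(\tau)\le3B$. The sum of $\gamma$ before $\tau$ therefore has mean at most $3B$. It exceeds $50B$ with probability at most $0.06$. $\square$

## 5 From Leakage to Information

For $\theta=(\theta_1,\dots,\theta_m)\in X^m$, let $\mu_\theta$ be the law of $\theta_j$ for a uniform index $j$. Write $P_\theta$ and $\gamma_\theta$ for the quantities defined from $\mu_\theta$. The next theorem says that every bit the server learns about $\theta$ costs about $m$ units of leakage.

**Theorem 5.1.** *Let $W$ be any joint distribution of a leaf $T$ and a vector $\theta$ for which $\mu_\theta$ is anchored. Then*
$$\mathbb E_W\ln\frac{P_\theta(T)}{W(T)}\ \le\ \frac12\sum_{j=1}^mI_W(\theta_j;T)+\frac{2n}m+\frac4m\,\mathbb E_W\sum_t\gamma_\theta(t),$$
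*where the last sum is over the path to $T$.*

The proof replaces each user's log-likelihood by an upper bound that is a sum over the coordinates of $\theta$. Its logarithmic terms are inspired by the Prod algorithm from online learning [6].

*Proof.* All expectations are under $W$, and we consider only nodes that $W$ reaches. For a user $i$ and a node $t$, write
$$b_j=p_i(\theta_j,t)/m,\qquad P=\sum_jb_j=p_i(\mu_\theta,t),\qquad c=M_i(t)/m.$$
Thus $b_j\le c$. Define
$$F_i(\theta,t,\lambda)=\ln\lambda+\frac12\sum_j\ln\Big(1+\frac{2b_j}\lambda\Big)+\frac{2c}\lambda-1,\qquad\Gamma_i(t)=\min_{\lambda>0}\mathbb E[F_i\mid t].$$
The minimum exists because $F_i\to\infty$ as $\lambda\to0$ or $\lambda\to\infty$.

**The root and the leaves.** At the root, $\lambda=1$ gives $\Gamma_i\le2/m$. At any node we have
$$\frac12\sum_j\ln\Big(1+\frac{2b_j}\lambda\Big)\ge\sum_j\frac{b_j}{\lambda+2b_j}\ge\frac P{\lambda+2c}\ge1+\ln\frac P{\lambda+2c},$$
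and $\ln\lambda+2c/\lambda\ge\ln(\lambda+2c)$. So $F_i\ge\ln P$, and hence $\mathbb E\,\Gamma_i(T)\ge\mathbb E\ln p_i(\mu_\theta,T)$.

**The minimizer.** Let $\lambda$ attain $\Gamma_i(t)$. Setting the derivative to zero gives
$$1=\mathbb E\Big[\sum_j\frac{b_j}{\lambda+2b_j}\ \Big|\ t\Big]+\frac{2c}\lambda.$$
Thus $2c\le\lambda$, and then $\mathbb E[P\mid t]\le2\lambda$. By Jensen's inequality,
$$1/\lambda\le2\,\mathbb E[1/P\mid t].\tag7$$

**One step.** Condition on $t$. Let $Y$ be the next message, and let $q_y=W(y\mid t)$. If user $i$ does not speak, keeping $\lambda$ unchanged shows that $\mathbb E\,\Gamma_i(tY)\le\Gamma_i(t)$.

If she speaks, use the value $\lambda q_y$ at the child $ty$. Let $b_{j,y}$ and $c_y$ be the values of $b_j$ and $c$ there, and put
$$\tilde q_j(y\mid\theta_j)=\frac{\lambda q_y+2b_{j,y}}{\lambda+2b_j}.$$
Substituting into $F_i$ gives
$$\mathbb E\,\Gamma_i(tY)-\Gamma_i(t)\le\mathbb E\ln q_Y+\frac12\sum_j\mathbb E\ln\frac{\tilde q_j(Y\mid\theta_j)}{q_Y}+\frac2\lambda\Big(\sum_yc_y-c\Big).$$
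Since $\sum_yb_{j,y}=b_j$, each $\tilde q_j(\cdot\mid\theta_j)$ is a probability distribution. By Gibbs' inequality, the $j$th expectation is at most $I_W(\theta_j;Y\mid t)$. By (7), the last term is at most $\frac4m\mathbb E[\gamma_\theta(t)\mid t]$.

When the server speaks, Gibbs' inequality bounds the expected increase of $\ln p_0$ by $\mathbb E\ln q_Y$. Now sum the increments of $\ln p_0+\sum_i\Gamma_i$ over all nodes, weighted by their probabilities. The terms $\ln q_Y$ add up to $\ln W(T)$, and by the chain rule the information terms add up to $I_W(\theta_j;T)$. $\square$

## 6 The Lower Bound

We first treat $\varepsilon\le1$. For $\varepsilon>1$ the argument then splits in two. On a small domain, an accurate protocol must nearly identify the inputs of many users, which forces leakage of order $d$. On a large domain, it must find planted items within its budget.

### 6.1 Small $\varepsilon$

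**Lemma 6.1.** *If $\varepsilon\le1$, every interactive protocol has $\Delta\gtrsim\min\{n,\sqrt{nL}/\varepsilon\}$.*

*Proof.* Under $P_0$, all users hold $0$. Under $P_x$, each independently holds $x\ne0$ with probability $\alpha=100\Delta/n$, and holds $0$ otherwise. Let $E_x$ be the event that $x$ is the only nonzero item whose estimate exceeds $\Delta$. Then $P_x(E_x)\ge0.97$ by Chebyshev's inequality. Under $P_0$ these events are disjoint failures, so some $x$ has $P_0(E_x)\le\beta/(d-1)$.

We have $P_x(T)/P_0(T)=\prod_i(1+\alpha(r_i-1))$, where $r_i=p_i(x,T)/p_i(0,T)\in[1/K,K]$. On this interval, $(1+\alpha(r-1))^2$ is at most the affine function
$$A(r)=(1+\alpha(r-1))^2+\alpha^2(K-r)(r-1/K).$$
By (F2), $\mathbb E_0\prod_iA(r_i)=A(1)^n$. The Cauchy–Schwarz inequality now gives $0.9\le\frac\beta{d-1}\exp(n\alpha^2(K-1)^2/K)$, and the lemma follows. $\square$

### 6.2 Small Domains

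**Lemma 6.2.** *There are a large constant $C_1$ and a small constant $c>0$ with the following property. Let $1\le k\le d-2$, and suppose that either*

*(a) $n/k\ge C_1(\Delta+\Delta^2/\ln(k/\beta))$, or*

*(b) the protocol is non-interactive, $n/k\le2C_1\Delta$, and $\Psi(n/k,\Delta)\le c\ln k$.*

*Then $\Phi(nk/K,\ell)\lesssim\Delta$.*

*Proof.* Let $\mu$ give mass $1/4$ to each of $0$ and $1$, and mass $1/(2k)$ to each of $k$ other items, called *light*. Sums over $z$ below range over light items.

If $\pi_i(z)\ge1/16$ for a light $z$, then $\rho_i\ge k/8$. If some reliable leaf has $n/16$ such users, Lemma 4.3 finishes the proof. Otherwise every reliable leaf satisfies
$$\sum_i\sum_z\pi_i(z)^2\le n/8,\tag8$$
and we derive a contradiction.

**Case (a).** Let $e(z)$ and $v(z)\le e(z)$ be the posterior mean and variance of $f(z)$. The sum $\sum_ze(z)$ lies in $[0,n]$ and has mean $n/2$, so it is at least $n/4$ with probability at least $1/3$. Also $\mathbb E\sum_ze(z)^2\le\sum_z\mathbb Ef(z)^2\le n^2/(2k)$. Hence some reliable leaf has both $\sum_ze(z)\ge n/4$ and $\sum_ze(z)^2\le5n^2/k$.

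At this leaf, (8) gives $\sum_zv(z)\ge n/8$. So the set $Z=\{z:v(z)\ge n/(16k)\}$ has $\sum_{z\in Z}e(z)\ge n/16$. By Cauchy–Schwarz, $|Z|\ge k/1280$, and therefore $\ln(k/\beta)\le3\ln(|Z|/\beta)$. For $C_1\ge48C_0$, Lemma 4.2 contradicts reliability.

**Case (b).** Here $\Delta\lesssim\Psi(n/k,\Delta)\le c\ln k$. For small $c$, this makes $k$ as large as we like and gives $n\le k\ln k$.

Fix public coins for which the failure probability is at most $3\beta$ and the probability of an unreliable leaf is at most $3/50$. Given $T$, draw a second database $x'$ from the posterior, and let $f'$ be its frequency vector. Since $(x',T)$ has the same law as $(x,T)$, we have $\|f-f'\|_\infty\le2\Delta$ with probability at least $1-6\beta$.

Because the protocol is non-interactive, the pairs $(x_i,x_i')$ are independent, and each is exchangeable. Let $w(z)=\sum_i\Pr[x_i=z\ne x_i']\le n/(2k)$. By (8),
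$$\sum_zw(z)\ge n/2-n/8-3n/50\ge n/4.$$
So at least $k/4$ light items have $w(z)\ge n/(8k)$. By averaging, there is a set $Z$ of $s=\lceil k^{1/4}\rceil$ such items for which the expected number of users with distinct $x_i,x_i'\in Z$ is at most $16ns^2/k^2$. This quantity is $o(1)$ as $k\to\infty$, and is at most $n/(16k)$.

For $z\in Z$, let $N_z$ count the users with $x_i=z$ and $x_i'\notin Z$. Define $N_z'$ with the two databases exchanged. With probability $1-o(1)$ we have $f(z)-f'(z)=N_z-N_z'$ for all $z\in Z$. The two counts have a common mean $w_z\in[n/(16k),n/(2k)]$.

Each user contributes to at most one of these $2s$ counts, with some probability $p\le s/k$. Replacing her by a Poisson$(p)$ number of independent contributions costs at most $p^2$ in total variation. So the counts are within $ns^2/k^2=o(1)$ of independent Poisson variables. For those,
$$\Pr[N_z=2\Delta+1,\ N_z'=0]=\frac{e^{-2w_z}w_z^{2\Delta+1}}{(2\Delta+1)!}\ge e^{-O(\Psi(n/k,\Delta))}\ge k^{-1/8}.$$
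Since $s\ge k^{1/4}$, this happens for some $z$ with probability $1-o(1)$. Thus $\|f-f'\|_\infty>2\Delta$ with probability $1-o(1)$, a contradiction. $\square$

### 6.3 Large Domains

**Lemma 6.3.** *There is a constant $C_2$ with the following property. Suppose $d\ge C_2$ and $\Psi(n/d,\Delta)\ge C_2\ln d$. If the protocol is non-interactive, or if $\Delta\ge C_2\ln d$, then $\Phi(n^2/B,\ln d)\lesssim\Delta$.*

*Proof for non-interactive protocols.* We use the planted distribution of [3]. Draw $\theta\in X$ uniformly. Each user independently holds $\theta$ with probability $\alpha=100\Delta/n$, and otherwise holds a uniform item.

More than $4\Delta$ users are planted, except with probability $0.02$. By Theorem 2.2, the counts of the remaining users are all within $\Delta$ of their common mean, except with probability $0.01$. So $\theta$ is the unique maximizer of $\hat f$ with probability at least $0.96$.

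Given the public coins, let $R_i$ be the randomizer of user $i$, and let $G_i=\sum_y\max_zR_i(y\mid z)$. On every path, $\sum_t\gamma(t)=\sum_i(G_i-1)$. By Lemma 4.4, we can therefore fix coins for which $\sum_iG_i\le51B$ and $\theta$ is recovered with probability at least $0.9$.

Let $\bar R_i$ be the output law of $R_i$ on a uniform item. Put $r=R_i(y\mid\theta)/\bar R_i(y)$, where $y\sim\bar R_i$ is independent of $\theta$. Then $\mathbb Er=1$ and $\mathbb Er^2\le G_i$. Applying Jensen's inequality to each term,
$$I(\theta;y_i)=(1-\alpha)\,\mathbb E\ln(1-\alpha+\alpha r)+\alpha\,\mathbb E[r\ln(1-\alpha+\alpha r)]\le\alpha\ln(1+\alpha G_i).$$
The messages are independent given $\theta$. Fano's inequality and concavity now give
$$\ln d\lesssim n\alpha\ln(1+51\alpha B/n)\lesssim\Psi(n^2/B,\Delta).\qquad\square$$

*Proof when $\Delta\ge C_2\ln d$.* By (2), it suffices to show $\Delta^2B/n^2\gtrsim\ln d$.

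**Case 1: $d>(n/\Delta)^2$.** Let $m=4\lfloor n/(32\Delta)\rfloor$. Set $m/4$ coordinates of $\theta$ to $0$ and $m/4$ to $1$. Draw the other $m/2$ coordinates independently and uniformly from disjoint blocks of $D=\lfloor2(d-2)/m\rfloor\ge\sqrt d$ other items. Let the inputs be i.i.d. from $\mu_\theta$.

Each $\theta_j$ has expected frequency at least $8\Delta$. So with probability at least $0.98$, all these frequencies exceed $2\Delta$ and the protocol succeeds. In that case, maximizing $\hat f$ in each block recovers $\theta$.

Let $W$ be the law of $(\theta,T)$ conditioned on the event that $\theta$ is recovered and $T$ is cheap for $\mu_\theta$. This event has probability at least $1/2$. Under $W$ the leaf determines $\theta$, so $W(T)\le2D^{-m/2}P_\theta(T)$. Moreover $\sum_jI_W(\theta_j;T)\le\frac m2\ln D$. Theorem 5.1 gives
$$\frac m4\ln D-\ln2\le\frac{2n+200B}m\le\frac{202B}m,$$
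which is the required bound.

**Case 2: $d\le(n/\Delta)^2$.** Let $k=\lfloor\min\{(d-2)/2,\ n/(24\Delta)\}\rfloor$, so that $\ln k\gtrsim\ln d$. Let $\alpha=3\Delta/n\le1/(8k)$. For $\sigma\in\{\pm1\}^k$, let $\mu_\sigma$ give mass $1/4$ to each of $0$ and $1$, and masses $\frac1{4k}\pm\alpha\sigma_j$ to the $j$th of $k$ pairs of other items.

We have $\Psi(n/k,\Delta)\gtrsim\min\{\Delta,\Delta^2d/n\}\ge C_2\ln d$. So with probability at least $0.99$, all $2k$ counts are within $\Delta$ of their means. The two means in a pair differ by $6\Delta$. Comparing the estimates within each pair therefore gives a vector $\hat\sigma(T)$ that equals $\sigma$ with probability at least $0.98$.

Fix $\sigma$, and let $\tau$ be the stopping time from the proof of Lemma 4.4 for $\mu_\sigma$. Let $\sigma^j$ be $\sigma$ with its $j$th sign flipped. Let $D_{\sigma,j}$ be the relative entropy of the law of $\tau$ under $\mu_\sigma$ with respect to its law under $\mu_{\sigma^j}$. Then
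$$D_{\sigma,j}=-\sum_i\mathbb E_\sigma\ln(1+u_{ij}),\qquad u_{ij}=\frac{p_i(\mu_{\sigma^j},\tau)}{p_i(\mu_\sigma,\tau)}-1\ge-\frac23.$$
By (F2), $\mathbb E_\sigma u_{ij}=0$. Also $-\ln(1+u)\le-u+u^2$ for $u\ge-2/3$. Writing $r_i(z)=p_i(z,\tau)/p_i(\mu_\sigma,\tau)$, we have
$$\sum_ju_{ij}^2\le4\alpha^2\sum_{z\text{ paired}}r_i(z)^2\le32k\alpha^2\rho_i(\tau)\sum_z\mu_\sigma(z)r_i(z)=32k\alpha^2\rho_i(\tau).$$
Since $U(\tau)\le3B$, the average of $D_{\sigma,j}$ over $j$ is at most $96\alpha^2B$.

The event that $U(\tau)\le2B$ and $\hat\sigma=\sigma$ is determined by $\tau$, and has probability at least $1/2$ under $\mu_\sigma$. By data processing,
$$D_{\sigma,j}\ge\tfrac12\ln\big(1/P_{\sigma^j}[\hat\sigma=\sigma]\big)-\ln2.$$
The average of $P_{\sigma^j}[\hat\sigma=\sigma]$ over $(\sigma,j)$ is at most $1/k$. By convexity, $96\alpha^2B\ge\frac12\ln k-\ln2$, as required. $\square$

### 6.4 Completing the Proof

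*Proof of the lower bounds in Theorems 1.1 and 1.3.* By Lemma 6.1 we may assume $\varepsilon>1$. For an interactive protocol, first replace $\Delta$ by $\Delta+\lceil C_2\ln d\rceil$. We show that the second or third term of (1) is $O(\Delta)$. We will twice use the inequality
$$\Psi\big(n^2/(\Delta K),\Delta\big)=\Delta\ln(1+\Delta^2K/n^2)\le2\Psi(n/\sqrt K,\Delta).\tag9$$

**Step 1.** Let $k=\min\{d-2,\lfloor n/(C_1V)\rfloor\}$. Then $\Phi(n(k+1)/K,\ell)\lesssim\Delta$. This follows from Lemma 6.2(a) if $k\ge1$, and from Lemma 4.3 with $r=1$ if $k=0$.

If $k=d-2$, the second term of (1) is $O(\Delta)$. Otherwise $\Phi(n^2/(VK),\ell)\lesssim\Delta$, and we claim that
$$\Phi(n/\sqrt K,\ell)\lesssim\Delta.\tag{10}$$
If $\Delta<\ell$, then $V\le2\Delta$, and (10) follows from (9). If $\Delta\ge\ell$, then $V\le2\Delta^2/\ell$. The lower bound in (2) gives $n\ell/\sqrt K\lesssim\Delta^2$, and the upper bound in (2) gives (10).

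If $d$ is bounded, then $L\lesssim\ell$, and $G=\sqrt K$ completes the proof. So assume that $d$ is large.

**Step 2.** Now let $k=d-2$, and suppose $\Psi(n/k,\Delta)\le c\ln k$. We decrease $c$ if necessary.

If $n/k>2C_1\Delta$, then (2) gives $n/k\ge\Delta^2/(2c\ln k)$, and Lemma 6.2(a) applies. If $n/k\le2C_1\Delta$, then $\Delta\lesssim c\ln k$. This is impossible in the interactive case, where $\Delta\ge\ln d$. In the non-interactive case, Lemma 6.2(b) applies. Either way, the second term of (1) is $O(\Delta)$.

**Step 3.** In the remaining case, multiplying $\Delta$ by a constant ensures $\Psi(n/d,\Delta)\ge C_2\ln d$. Define $V$ and $B$ from this new value. Lemma 6.3 gives
$$\Phi(n^2/B,\ln d)\lesssim\Delta.\tag{11}$$

If $\Delta<\ell$, then $B\lesssim K\Delta$, so (9) and (11) give $\Phi(n/\sqrt K,\ln d)\lesssim\Delta$. Together with (10), this bounds the third term of (1) at $G=\sqrt K$.

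If $\Delta\ge\ell$, take $G=\max\{\sqrt K,B/(2n)\}\le K$. Since $B/K\lesssim\Delta^2/\ell$, (2) and (10) give $\Phi(nG/K,\ell)\lesssim\Delta$. Finally, (10) and (11) give $\Phi(n/G,L)\lesssim\Delta$. $\square$

**Corollary 6.4.** *For $\varepsilon>1$, $\beta\le1/300$ and $\delta\le\beta/n$, the bound $\Omega(\Delta^*)$ also holds for non-interactive $(\varepsilon,\delta)$-LDP protocols.*

*Proof.* Replace each $R_i(y\mid z)$ by $\min\{R_i(y\mid z),KR_i(y\mid0),KR_i(y\mid1)\}$ and renormalize. This removes mass at most $2\delta$ from each distribution, so the failure probability becomes at most $3\beta$. The new protocol satisfies (5) with $K/(1-2\delta)$ in place of $K$. $\square$

## 7 A Separation Using Interaction

We prove the last claim of Theorem 1.3. Let $s=\lceil\ln^2n\rceil$, $d=ns^2$, $K=200n^2s$ and $\beta=1/100$.

Partition $X$ into $ns$ blocks of size $s$. The users speak once each, in order, and each applies randomized response to the cell of the current partition that contains her item. Whenever a block is reported, it is split into singletons. There are never more than $2ns$ cells, so with probability at least $0.99$ nobody lies. In that case each singleton $\{x\}$ is reported $f(x)$ or $f(x)-1$ times, which solves the problem with error 2.

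For the same parameters, $\Phi(nd/K,\ell)\gtrsim\sqrt s\ge\ln n$. Moreover, if $\Phi(nG/K,\ell)\le\ln n$, then $nG/K\le\ln^2n$ by (2). This gives $n/G\gtrsim\ln^{-4}n$, and so $\Phi(n/G,L)\gtrsim\ln n/\ln\ln n$. Hence $\Delta^*=\Omega(\ln d/\ln\ln d)$. $\square$

We leave open the exact optimal error of interactive protocols when $\varepsilon>1$ and $\Delta^*=O(\ln d)$.
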